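\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\ind}[1]{\mathbf{1}[#1]}

\title{A Short Proof of the Logarithmic Lower Bounds\\ for Cake Cutting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Br\^anzei and Nisan that finding a connected $\epsilon$-envy-free allocation for three or more players takes $\Omega(\log\frac1\epsilon)$ Robertson-Webb queries. The proof treats all $n\ge 3$ at once and rests on one adversary argument about a function of a single variable. The same argument yields their lower bounds for perfect and equitable allocations between two players, and it extends to randomized protocols.
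\end{abstract}

\section{Introduction}

Cake cutting, introduced by Steinhaus \cite{Ste48}, asks how $n$ players should share an interval when they disagree about the worth of its parts. Their valuations are private, so a protocol has to learn about them by asking questions. In the Robertson-Webb (RW) model \cite{RW98,WS07}, it may ask a player to evaluate a piece or to mark a piece of a given value, and its cost is the number of questions asked.

There is always a way to give each player one interval so that nobody prefers the interval of somebody else \cite{Str80,Su99}. Two players can find such an envy-free allocation by Cut-and-Choose, but Stromquist \cite{Str08} showed that no finite protocol finds one for three or more. Br\^anzei and Nisan \cite{BN22} made this quantitative: bringing the envy down to $\epsilon$ takes $\Omega(\log\frac1\epsilon)$ queries for every $n\ge3$. They also gave a matching protocol for three players.

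For four players, Hollender and Rubinstein \cite{HR23} obtained a polylogarithmic upper bound. Mackenzie and Suzuki \cite{MS26} recently improved it to $O(\log\frac1\epsilon)$, gave a protocol with $O(\log^2\frac1\epsilon)$ queries for five players, and proved a lower bound of $\Omega(\epsilon^{-1/3})$ for each fixed $n\ge7$. For $3\le n\le 6$ the logarithmic lower bound remains the best known, and the only earlier proof of it that we know is the one in \cite{BN22}.

Two other fairness notions are already hard for two players. Br\^anzei and Nisan proved $\Omega(\log\frac1\epsilon)$ lower bounds for $\epsilon$-perfect allocations with two cuts and for connected $\epsilon$-equitable allocations, and both are tight \cite{BN22,CP12}. For equitable allocations with any number of cuts, Procaccia and Wang \cite{PW17} proved a lower bound of $\Omega(\log\frac1\epsilon/\log\log\frac1\epsilon)$.

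\subsection{Our Contribution}

We give a short, self-contained proof of the lower bounds of \cite{BN22}; see Table~\ref{tab:summary}. Like the originals, our bounds hold even if the protocol may evaluate at arbitrary points and place its final cuts anywhere.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{||c|c|c|c||}
\hline\hline
Fairness notion & Players & Queries needed & Proof\\
\hline\hline
$\epsilon$-envy-free (connected) & $n\ge3$ & $\max\{n,\ \log_{15}\frac{1}{24n^4\epsilon}\}-1$ & Section~\ref{sec:ef}\\ \hline
$\epsilon$-perfect (two cuts) & $n=2$ & $\log_{15}\frac{1}{10\epsilon}-1$ & Section~\ref{sec:perfect}\\ \hline
$\epsilon$-equitable (connected) & $n=2$ & $\log_{15}\frac{1}{\epsilon}-1$ & Section~\ref{sec:equitable}\\
\hline\hline
\end{tabular}
\caption{The lower bounds proved here for deterministic protocols. Each is $\Omega(\log\frac1\epsilon)$ with an absolute constant.}
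\label{tab:summary}
\end{table}

The three-player proof in \cite{BN22} maintains two hidden intervals and a $3\times5$ table of values subject to ties and density constraints. It refits the table after each query, in six numerical cases, and bounds the envy by a second case analysis over the positions of the cuts and the owners of the pieces. Larger $n$ needs a further construction, and the two other fairness notions each have an adversary of their own.

We instead make the whole instance depend on one unknown function $h$, which is constrained only in its slope and support. A query then amounts to solving $t+k\,h(t)=a$ for some $k\in\{-1,0,1\}$. A fair allocation, on the other hand, reveals an approximate solution of
\[
t+\theta\, h(t)=0
\]
for a fixed \emph{fraction} $\theta$, which is $1/3$ in the case of three players. Since $k\ne\theta$, an adversary can dodge any query by raising or lowering $h$ near this root. For envy-freeness, we add $h$ to the cumulative valuation of one player and subtract it from that of another. The required ties then occur for every $h$, so the adversary has no table to maintain.

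Several ingredients come from earlier work. The pattern in which player $i$ is tied between pieces $i$ and $i+1$ is that of Stromquist's rigid measure systems \cite{Str08}. Shrinking a hidden interval by a constant factor per query is the strategy of \cite{BN22}, and the two-player problems were linked to one-dimensional crossing problems in \cite{BN19}. Keeping values close to lengths in order to locate the cuts appears in \cite{HR23,HMR26}. Closest to our Lemma~\ref{lem:decode} is a method of Kawase, Roy, and Sanpui \cite{KRS}, which we know from its description in \cite{MS26}: give each player two preferred regions, sum the envy inequalities around a cycle, and compare a partial sum with the average. The summation is also familiar from rent division (see, e.g., \cite{GMPZ17}). Mackenzie and Suzuki use this method to encode a hidden path with seven players, simulating each query by a few probes to the path. What we add is the root-finding problem above and its encoding with as few as three players.

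\section{Model}

The cake is $[0,1]$. Player $i\in\{1,\dots,n\}$ has a non-negative density $v_i$ of total mass $1$ and values a piece $S$ at $V_i(S)=\int_S v_i$. We write $F_i(x)$ for the value to player $i$ of the cake to the left of $x$. An \emph{allocation} splits the entire cake into pieces $A_1,\dots,A_n$, each a finite union of intervals, and gives $A_i$ to player $i$. It is \emph{connected} if every piece is an interval.

\subsection{Fairness Notions}

Let $0<\epsilon<1$. An allocation is \emph{$\epsilon$-envy-free} if $V_i(A_i)\ge V_i(A_j)-\epsilon$, \emph{$\epsilon$-perfect} if $|V_i(A_j)-1/n|\le\epsilon$, and \emph{$\epsilon$-equitable} if $|V_i(A_i)-V_j(A_j)|\le\epsilon$, in each case for all $i,j$.

To keep the formulas simple, our instances use other intervals as the cake and give it a total value $M$ common to all players. This is only a change of units, under which the tolerance becomes $M\epsilon$.

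\subsection{Query Complexity}

A protocol has two queries at its disposal:
\begin{itemize}
\item $\mathit{Cut}_i(\alpha)$ returns the leftmost point $x$ with $F_i(x)=\alpha$.
\item $\mathit{Eval}_i(x)$ returns $F_i(x)$.
\end{itemize}
In the RW model, evaluation points and final cuts must come from earlier Cut queries. We drop this restriction, which gives the model called $RW^+$ in \cite{BN22}; our lower bounds therefore hold in both. Queries are counted in the worst case, and protocols are deterministic until Section~\ref{sec:random}.

\section{Hiding a Root}\label{sec:root}

All our lower bounds are reductions from one search problem.

\begin{definition}
For $\rho>0$, a \emph{$\rho$-perturbation} is a continuous piecewise linear function $h:\mathbb R\to\mathbb R$ that vanishes outside $(-\rho,\rho)$ and has slopes in $[-\frac14,\frac14]$. A \emph{probe} is a pair $(k,a)$ with $k\in\{-1,0,1\}$ and $a\in\mathbb R$. Its \emph{location} is the point $t$ with $t+k\,h(t)=a$, and its \emph{answer} is $(t,h(t))$.
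\end{definition}

The location is well defined because $t+k\,h(t)$ is an increasing bijection of $\mathbb R$. Note also that $|h|\le\rho/4$.

\begin{lemma}\label{lem:root}
Let $\rho>0$ and $\theta\in[\frac13,\frac23]$. Suppose an algorithm makes at most $q$ probes to an unknown $\rho$-perturbation $h$ and outputs a number $z$. Then for some $h$ we have $|z+\theta h(z)|\ge\rho/15^{q+1}$.
\end{lemma}

\begin{proof}
Let the algorithm finish with the extra probe $(0,z)$, whose location is $z$. The adversary keeps a $\rho$-perturbation $h$ that agrees with all answers so far and equals a constant $c$ on a window
\[
W=(-\theta c-r,\ -\theta c+r)\subseteq(-\rho,\rho)
\]
containing no location probed so far. Initially $h=0$, $c=0$, and $r=\rho$.

The pair $(h,W)$ has two \emph{successors} $(h_+,W_+)$ and $(h_-,W_-)$. Put $c_\pm=c\pm r/5$, and let $W_\pm$ be the open interval with center $-\theta c_\pm$ and radius $r/15$. The center moves by at most $2r/15$, so $W_\pm$ lies inside $W$ with a gap of at least $4r/5$ on each side. Let $h_\pm$ equal $h$ outside $W$, equal $c_\pm$ on $W_\pm$, and interpolate linearly across the gaps. The new slopes are at most $(r/5)/(4r/5)=1/4$ in absolute value. Thus $h_\pm$ is a $\rho$-perturbation that agrees with all earlier answers.

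Let $(k,a)$ be the next probe. As $t$ ranges over $W_\pm$, the quantity $t+k\,h_\pm(t)$ ranges over the open interval with center $(k-\theta)c_\pm$ and radius $r/15$. These two intervals are disjoint, since their centers are $|k-\theta|\cdot2r/5\ge2r/15$ apart. Hence one of them misses $a$, and for that successor the probe is located outside the new window. The adversary moves to this successor and answers accordingly.

At the end, $z\notin W$ and $r\ge\rho/15^{q+1}$. The function $t+\theta h(t)$ is increasing and takes the values $-r$ and $r$ at the ends of $W$, so $|z+\theta h(z)|\ge r$.
\end{proof}

Each of our instances is built from a $\rho$-perturbation $h$ in the following way.

\begin{lemma}\label{lem:sim}
Suppose all densities are positive and are known outside a known subinterval $[p-\rho,p+\rho]$ of the cake, on which
\[
v_i(x)=\gamma_i\bigl(1+k_i\,h'(x-p)\bigr)
\]
for known $\gamma_i>0$ and $k_i\in\{-1,0,1\}$. Then every query can be answered with at most one probe.
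\end{lemma}

\begin{proof}
Since $h(\pm\rho)=0$, the strictly increasing function $F_i$ is known outside $(p-\rho,p+\rho)$. For $|t|\le\rho$ we have $F_i(p+t)=\beta_i+\gamma_i(t+k_ih(t))$ with a known $\beta_i$. So $\mathit{Eval}_i(p+t)$ is answered using the probe $(0,t)$. The query $\mathit{Cut}_i(\alpha)$ is answered using the probe $(k_i,(\alpha-\beta_i)/\gamma_i)$ if $|\alpha-\beta_i|<\gamma_i\rho$, and needs no probe otherwise.
\end{proof}

\section{Envy-Free Allocations}\label{sec:ef}

\begin{theorem}[\cite{BN22}]\label{thm:ef}
Every protocol that finds a connected $\epsilon$-envy-free allocation for $n\ge3$ players makes $\Omega(\log\frac1\epsilon)$ queries. The implied constant does not depend on $n$.
\end{theorem}

We take the cake to be $[0,n]$ and read the indices of players and pieces modulo $n$. Set
\[
\eta=\frac1{12n},\qquad p=\Bigl\lfloor\frac n3\Bigr\rfloor,\qquad \theta=1-\frac{2p}n .
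\]
Since $n/6\le p\le n/3$, we have $\theta\in[\frac13,\frac23]$. For $j=1,\dots,n$, call $T_j=[j-\frac23,j-\frac13]$ the $j$-th \emph{topping}, and let $T_{n+1}=T_1$. Given an $\eta$-perturbation $h$, define
\[
v_i(x)=1+3\eta\cdot\ind{x\in T_i\cup T_{i+1}}+k_i\,h'(x-p),
\]
where $k_{p-1}=1$, $k_{p+1}=-1$, and all other $k_i$ are $0$. In words, each player values cake by its length and gains an extra $\eta$ from each of two toppings, and the two neighbors of player $p$ are perturbed in opposite directions. Everyone values the whole cake at $n+2\eta$. The toppings avoid $[p-\eta,p+\eta]$, so Lemma~\ref{lem:sim} applies.

In this instance, the $p$-th cut of any nearly envy-free allocation gives away the root.

\begin{lemma}\label{lem:decode}
Consider a connected allocation with cuts $0=x_0\le x_1\le\dots\le x_n=n$ in which all envy is at most $\delta$, where $0\le\delta\le\eta$. Then $z=x_p-p$ satisfies $|z+\theta h(z)|\le n^2\delta$.
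\end{lemma}

\begin{proof}
Let $P_j=[x_{j-1},x_j]$, let $\ell_j$ be its length, and put $H=h(z)$.

Since $|h|\le\eta/4$, every player values $P_j$ between $\ell_j-\eta/2$ and $\ell_j+5\eta/2$. The owner of the shortest piece envies the longest by at most $\eta$, so any two lengths differ by at most $4\eta$. The mean length is $1$, and therefore $|x_j-j|\le4n\eta=1/3$ for all $j$. It follows that $T_j\subseteq P_j$ for all $j$, and that $h(x_j-p)=0$ for $j\ne p$. Thus
\begin{equation}\label{eq:values}
V_i(P_j)=\ell_j+\eta\cdot\ind{j\in\{i,i+1\}}+k_iH\bigl(\ind{j=p}-\ind{j=p+1}\bigr).
\end{equation}

Define $w_j=\ell_j+H\cdot\ind{j\in\{p,p+1\}}$ and $b_i=\eta-H\cdot\ind{i=p}$. We claim that
\begin{equation}\label{eq:weights}
V_i(P_j)\le w_j+b_i,\qquad\text{with equality for } j\in\{i,i+1\}.
\end{equation}
For $j\in\{i,i+1\}$, both sides equal $\ell_j+\eta+H$ when $(i,j)$ is $(p-1,p)$ or $(p+1,p+1)$, and both equal $\ell_j+\eta$ otherwise. For all other $j$, we have $V_i(P_j)\le\ell_j+|H|\le\ell_j+\eta-2|H|\le w_j+b_i$.

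Say player $i$ receives $P_{\pi(i)}$. Its envy for $P_i$ and for $P_{i+1}$ is at most $\delta$, so \eqref{eq:weights} gives
\[
w_{\pi(i)}+\delta\ \ge\ \max\{w_i,w_{i+1}\}\ =\ \frac{w_i+w_{i+1}}2+\frac{|w_i-w_{i+1}|}2 .
\]
As $\pi$ is a permutation, summing over $i$ leaves $\sum_i|w_i-w_{i+1}|\le2n\delta$. This cyclic sum is at least $2(\max_j w_j-\min_j w_j)$, so every $w_j$ is within $n\delta$ of the mean, which is $1+2H/n$. Finally, $w_1+\dots+w_p=x_p+H=p+z+H$, and hence
\[
|z+\theta H|=\Bigl|\,w_1+\dots+w_p-p\Bigl(1+\frac{2H}n\Bigr)\Bigr|\le pn\delta\le n^2\delta. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ef}]
Suppose the protocol makes at most $q$ queries. We first show that
\begin{equation}\label{eq:bound}
1/\epsilon\le24\,n^4\cdot15^{q+1}.
\end{equation}
We may assume $\epsilon\le1/(24n^2)$, as \eqref{eq:bound} is trivial otherwise. Run the protocol on the instance above, using at most $q$ probes to answer its queries (Lemma~\ref{lem:sim}). Its output has envy at most $(n+2\eta)\epsilon\le2n\epsilon\le\eta$. By Lemma~\ref{lem:decode} we obtain, for every $h$, a number $z$ with $|z+\theta h(z)|\le2n^3\epsilon$. Lemma~\ref{lem:root} now gives $2n^3\epsilon\ge\eta/15^{q+1}$, which is \eqref{eq:bound}. This proves the theorem for each fixed $n$.

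To remove the dependence on $n$, observe that $n\le q+1$. Otherwise, some two players are never queried when all valuations are uniform. Concentrating both of their valuations on the same piece of the output leaves the execution unchanged and gives one of them envy $1$. Thus $n\le q+1\le2^q$, and \eqref{eq:bound} yields $1/\epsilon\le360\cdot240^q$.
\end{proof}

\begin{remark}
For three players we have $p=1$ and $\theta=1/3$, and \eqref{eq:values} reads
\[
\begin{array}{c|ccc}
 & P_1 & P_2 & P_3\\ \hline
V_1 & \ell_1+\eta & \ell_2+\eta & \ell_3\\
V_2 & \ell_1-H & \ell_2+\eta+H & \ell_3+\eta\\
V_3 & \ell_1+\eta+H & \ell_2-H & \ell_3+\eta
\end{array}
\]
Exact envy-freeness forces each player to be tied between its two favorite pieces. Then $\ell_2=\ell_1$ and $\ell_3=\ell_1+H$. The lengths sum to $3$ and $\ell_1=1+z$, so $z+h(z)/3=0$.
\end{remark}

\begin{remark}
The instances used for \eqref{eq:bound} are piecewise constant, and all but two of the valuations are public. After normalization their densities lie in $[\frac34\cdot\frac{54}{55},\frac54]$, which is inside the range $(1/\sqrt2,\sqrt2)$ of the three-player instances in \cite{BN22}.
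\end{remark}

\section{Perfect Allocations}\label{sec:perfect}

\begin{theorem}[\cite{BN22}]\label{thm:perfect}
Every protocol that finds an $\epsilon$-perfect allocation with at most two cuts for two players makes $\Omega(\log\frac1\epsilon)$ queries.
\end{theorem}

\begin{proof}
Let $h$ be a $1$-perturbation and let the cake be $[-1,3]$. Take $v_1=1$, and let $v_2=(1-h')/2$ on $[-1,1]$ and $v_2=3/2$ on $(1,3]$. Both players value the cake at $4$, and for $z\in[-1,1]$,
\[
V_2([z,z+2])=\tfrac12\bigl(1-z+h(z)\bigr)+\tfrac32(z+1)=2+z+\tfrac12h(z).
\]
In an $\epsilon$-perfect allocation with at most two cuts, one piece is a possibly degenerate interval $[x,y]$, and both players value it within $4\epsilon$ of $2$. Put $z=\min\{x,1\}$. One of the intervals $[x,y]$ and $[z,z+2]$ contains the other, and their lengths differ by at most $4\epsilon$. Since $v_2\le3/2$, their values to player $2$ differ by at most $6\epsilon$. Hence $|z+\frac12h(z)|\le10\epsilon$. By Lemmas~\ref{lem:root} and~\ref{lem:sim}, a protocol with $q$ queries must have $10\epsilon\ge15^{-(q+1)}$.
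\end{proof}

\section{Equitable Allocations}\label{sec:equitable}

\begin{theorem}[\cite{BN22}]\label{thm:equitable}
Every protocol that finds a connected $\epsilon$-equitable allocation for two players makes $\Omega(\log\frac1\epsilon)$ queries.
\end{theorem}

\begin{proof}
Let $h$ be a $1$-perturbation, let the cake be $[-1,1]$, and take $v_1=1$ and $v_2=1+h'$. Both players value the cake at $2$. If the cut is at $z$, then in either order of the players, their values for their own pieces differ by $|F_1(z)+F_2(z)-2|=|2z+h(z)|$. So an $\epsilon$-equitable cut satisfies $|z+\frac12h(z)|\le\epsilon$. By Lemmas~\ref{lem:root} and~\ref{lem:sim}, a protocol with $q$ queries must have $\epsilon\ge15^{-(q+1)}$.
\end{proof}

\section{Randomized Protocols}\label{sec:random}

The bounds of \cite{BN22} concern deterministic protocols. Randomized lower bounds are known for the two-player problems, of order $\log\frac1\epsilon/\log\log\frac1\epsilon$ \cite{BN19}, and for envy-freeness with $n\ge7$ players, of order $\epsilon^{-1/3}$ \cite{MS26}. Our two successors do not depend on the probe, so the adversary can be replaced by coin flips in the standard way.

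\begin{theorem}\label{thm:random}
For each fixed number of players, the $\Omega(\log\frac1\epsilon)$ bounds of Theorems~\ref{thm:ef}, \ref{thm:perfect}, and~\ref{thm:equitable} hold for randomized protocols that succeed with probability at least $2/3$ on every instance.
\end{theorem}

\begin{proof}
The reductions are unchanged, so it suffices to extend Lemma~\ref{lem:root}. Let $m=4(q+1)$. We show that for every randomized algorithm with at most $q$ probes, there is an $h$ for which $|z+\theta h(z)|\ge\rho/15^m$ with probability at least $1/2$.

Starting from the adversary's initial pair $(h_0,W_0)$, move $m$ times to a uniformly random successor. This gives pairs $(h_d,W_d)$ for $0\le d\le m$. Let $h=h_m$, which agrees with $h_d$ outside $W_d$. Fix the coins of the algorithm, append the probe $(0,z)$, and reveal the random moves only as needed, as follows. Suppose $d$ moves have been revealed. If $d=m$, or if the location of the current probe under $h_d$ lies outside $W_d$, answer from $h_d$; this answer is correct for $h$. Otherwise, reveal one more move and repeat.

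By the proof of Lemma~\ref{lem:root}, each newly revealed move settles the current probe with conditional probability at least $1/2$. So the expected number of moves revealed is at most $2(q+1)=m/2$. By Markov's inequality, fewer than $m$ are revealed with probability at least $1/2$. In that event $z\notin W_m$, and so $|z+\theta h(z)|\ge\rho/15^m$. Averaging over the coins of the algorithm, one of the $2^m$ choices of $h$ has the required property.
\end{proof}

\section{Discussion}

The three lower bounds have a common cause: the protocol can invert $t$, $t+h(t)$, and $t-h(t)$, while fairness requires it to invert $t+\theta h(t)$. Bisection finds this root to precision $\epsilon$ with $O(\log\frac1\epsilon)$ probes, so no reduction of this kind can give more than a logarithmic bound. For envy-freeness, that is the true complexity when $n=3$ or $n=4$ \cite{BN22,MS26}. Whether five or six players need more queries remains open.

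\begin{thebibliography}{GMPZ17}

\bibitem[BN19]{BN19}
S.~Br\^anzei and N.~Nisan. Communication complexity of cake cutting. In \emph{EC}, 2019. arXiv:1709.09876.

\bibitem[BN22]{BN22}
S.~Br\^anzei and N.~Nisan. The query complexity of cake cutting. In \emph{NeurIPS}, 2022. arXiv:1705.02946.

\bibitem[CP12]{CP12}
K.~Cechl\'arov\'a and E.~Pill\'arov\'a. On the computability of equitable divisions. \emph{Discrete Optimization}, 9(4):249--257, 2012.

\bibitem[GMPZ17]{GMPZ17}
Y.~Gal, M.~Mash, A.~D. Procaccia, and Y.~Zick. Which is the fairest (rent division) of them all? \emph{Journal of the ACM}, 64(6), Article 39, 2017.

\bibitem[HMR26]{HMR26}
A.~Hollender, G.~Maystre, and K.~Risse. On cutting cakes and crossing curves. arXiv:2606.13980, 2026.

\bibitem[HR23]{HR23}
A.~Hollender and A.~Rubinstein. Envy-free cake-cutting for four agents. In \emph{FOCS}, 2023. arXiv:2311.02075.

\bibitem[KRS]{KRS}
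Y.~Kawase, B.~Roy, and M.~A. Sanpui. Work on the PPAD-completeness of connected envy-free division with additive valuations (Section~3, Lemmas~6--9), as described in \cite[Section~1.4]{MS26}.

\bibitem[MS26]{MS26}
S.~Mackenzie and M.~Suzuki. Nearly settling the complexity of connected $\varepsilon$-envy-free cake cutting. arXiv:2611.20890, 2026.

\bibitem[PW17]{PW17}
A.~D. Procaccia and J.~Wang. A lower bound for equitable cake cutting. In \emph{EC}, 2017.

\bibitem[RW98]{RW98}
J.~Robertson and W.~Webb. \emph{Cake-Cutting Algorithms: Be Fair If You Can}. A~K Peters, 1998.

\bibitem[Ste48]{Ste48}
H.~Steinhaus. The problem of fair division. \emph{Econometrica}, 16:101--104, 1948.

\bibitem[Str80]{Str80}
W.~Stromquist. How to cut a cake fairly. \emph{American Mathematical Monthly}, 87(8):640--644, 1980.

\bibitem[Str08]{Str08}
W.~Stromquist. Envy-free cake divisions cannot be found by finite protocols. \emph{Electronic Journal of Combinatorics}, 15(1):R11, 2008.

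\bibitem[Su99]{Su99}
F.~E. Su. Rental harmony: Sperner's lemma in fair division. \emph{American Mathematical Monthly}, 106(10):930--942, 1999.

\bibitem[WS07]{WS07}
G.~J. Woeginger and J.~Sgall. On the complexity of cake cutting. \emph{Discrete Optimization}, 4(2):213--220, 2007.

\end{thebibliography}

\end{document}
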